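\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\spr}[2]{\langle #1 , #2 \rangle}
\DeclareMathOperator{\im}{Im}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Absolutely continuous spectrum without gaps]
{Absolutely continuous spectrum without gaps for discrete Schr\"odinger operators with an odd period}
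\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Schr\"odinger operators on $\Z^d$, $d\geq2$, whose potential is bounded, ergodic, and invariant under a single translation $\gamma\neq0$. If $\gamma_1+\dots+\gamma_d$ is odd and the potential is small, then the absolutely continuous spectrum is an interval and equals the spectrum. The parity condition is necessary, so this determines all period groups, of any rank, with the Bethe--Sommerfeld property. For potentials of any size, the absolutely continuous spectrum contains an interval, and generically it equals the spectrum.
\end{abstract}

\maketitle

\section{Introduction}

This paper has two goals. The first is to derive absolutely continuous spectrum from a single period of the potential, when nothing but ergodicity is known in the other directions. The second is to decide for which periods a small potential leaves this spectrum free of gaps. Call $\gamma\in\Z^d$ \emph{odd} if $\gamma_1+\dots+\gamma_d$ is odd. The following results hold for bounded ergodic potentials in every dimension $d\geq2$.
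\begin{enumerate}
\item[(i)] By Theorem~\ref{thm:main}, if a small potential has an odd period $\gamma$, then the absolutely continuous spectrum is an interval and equals the spectrum. The required smallness depends only on $\gamma$. The statement fails for every group of periods without an odd element.
\item[(ii)] By Theorem~\ref{thm:large}, a potential of any size with any nonzero period has absolutely continuous spectrum on an open set, whose measure has an explicit lower bound.
\item[(iii)] By Theorem~\ref{thm:generic}, this open set is generically dense in the spectrum.
\end{enumerate}
Examples include potentials with independent, identically distributed values on $\Z^d/\Z\gamma$, and quasi-periodic potentials whose frequencies satisfy one integer relation. Limit-periodic potentials with one fixed period are covered too, with no condition on the rate of approximation.

There are two main ingredients. Theorem~\ref{thm:criterion} gives absolutely continuous spectrum wherever the integrated density of states of the Floquet--Bloch fibers depends on the quasimomentum. Theorem~\ref{thm:free} shows that for the Laplacian and an odd period it does so at every energy in $(-2d,2d)$. The latter is elementary for $d=2$. For $d\geq3$ our proof uses Hodge theory.

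Statement (i) is a discrete form of the Bethe--Sommerfeld conjecture, whose continuum version for smooth potentials was proved by Parnovski \cite{P}. Kr\"uger \cite[Theorem~6.1]{K1} showed that small potentials on $\Z^2$ with two coprime periods open no gaps. Embree--Fillman \cite{EF} treated all rectangular period lattices in $\Z^2$, and Han--Jitomirskaya \cite{HJ} those in $\Z^d$. Filonov--Kachkovskiy \cite{FK} proved the same for every lattice of full rank that contains an odd vector. These theorems on interval spectrum are all special cases of (i). We share with them the strategy of showing that a counting function is not constant. The use of its Fourier coefficients goes back to Dahlberg--Trubowitz \cite{DT}.

For a lattice of full rank, absolute continuity follows from the analyticity of the band functions. With one period the fibers are infinite dimensional and this argument is not available. Absolute continuity is known if the potential decays very fast in the remaining directions; see Filonov--Klopp \cite{FKl} and, on $\Z^2$, Black--Damanik--Malinovitch--Young \cite{BDMY}. For almost periodic potentials there are perturbative results under regularity, arithmetic or approximation hypotheses, for example \cite{K2,K3,KPS}. Our criterion is closer in spirit to Kotani theory \cite{Ko} and to the index argument for edge spectrum in \cite{BW}.

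We do not exclude singular spectrum embedded in the absolutely continuous one, and we do not remove ergodicity. These problems are stated as Questions~\ref{q:pure} and~\ref{q:erg}.

\section{Ergodic Schr\"odinger operators with a period}

This section fixes the notation and sets up the Floquet--Bloch decomposition along one period.

\subsection{Ergodic potentials}

Let $\Delta u(x)=\sum_{|y-x|_1=1}u(y)$. Let $T$ be an ergodic measure preserving action of $\Z^d$ on a probability space $(\Omega,\PP)$. For bounded measurable $f:\Omega\to\R$ put
\[
V_\omega(x)=f(T^x\omega),\qquad H_\omega=\Delta+V_\omega,\qquad \|V\|_\infty=\sup|f|.
\]
A vector $\gamma$ is a \emph{period} if $V_\omega(\cdot+\gamma)=V_\omega$ almost surely. A periodic potential, with the uniform measure on its translates, is an example. The spectrum and the absolutely continuous spectrum of $H_\omega$ almost surely equal fixed sets $\Sigma$ and $\Sigma_{\ac}$; see \cite{CL}. Define
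\[
\kappa_x(E)=\EE\spr{\delta_x}{\chi_{(-\infty,E]}(H_\omega)\delta_0}.
\]
Then $N=\kappa_0$ is the integrated density of states. It is continuous \cite{DS}, and $dN$ has support $\Sigma$. Each $\kappa_x=\kappa_{-x}$ is real, and it is continuous because its increments are bounded by those of $N$. For $x\neq0$ it vanishes outside $[\min\Sigma,\max\Sigma]$. The set
\[
\cA=\{E:\ \kappa_\gamma(E)\neq0\text{ for some period }\gamma\neq0\}
\]
is therefore open.

Let $S_yu=u(\cdot+y)$. A bounded measurable family of operators is \emph{covariant} if $A_{T^y\omega}=S_yA_\omega S_y^{-1}$. On such families the positive functional $\tau(A)=\EE\spr{\delta_0}{A_\omega\delta_0}$ satisfies $\tau(AB)=\tau(BA)$. To see this, insert the standard basis and translate each term. If $A,B$ are self-adjoint, $S$ commutes with both, and $\Phi\in C^1(\R)$, then
\begin{equation}\label{eq:diff}
\tau\big(S\Phi(A+B)\big)-\tau\big(S\Phi(A)\big)=\int_0^1\tau\big(S\Phi'(A+sB)B\big)\,ds.
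\end{equation}
For polynomials this follows from the trace property, and in general by approximation. Only the invariance of $\PP$ is used here. The same facts thus hold on the fiber spaces below, and for $\Z^{d-1}$ acting on a coordinate hyperplane.

\subsection{The fibers}

Fix a period $\gamma\neq0$. Let $\ell^2_\theta$ consist of the functions with $u(x+\gamma)=e^{i\theta}u(x)$ that are square summable over $\Z^d/\Z\gamma$. Let $H_{\omega,\theta}$ denote $\Delta+V_\omega$ acting on $\ell^2_\theta$, and put $\delta_0^\theta=\sum_je^{ij\theta}\delta_{j\gamma}$. The integrated density of states of the fiber is
\[
k(\theta,E)=\EE\spr{\delta_0^\theta}{\chi_{(-\infty,E]}(H_{\omega,\theta})\delta_0^\theta}.
\]
A comparison of moments gives
\begin{equation}\label{eq:fourier}
\kappa_{j\gamma}(E)=\int_0^{2\pi}e^{-ij\theta}k(\theta,E)\,\frac{d\theta}{2\pi}.
\end{equation}
Hence $E\in\cA$ unless $k(\cdot,E)$ is almost everywhere constant.

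For $V=0$ we write $k^0$, $\kappa^0_x$ and $N_d$. Let $h(\xi)=2\sum_i\cos\xi_i$ on $(\R/2\pi\Z)^d$. The free fiber is multiplication by $h$ on the slice $\{\gamma\cdot\xi=\theta\}$, and $k^0(\theta,E)$ is the normalized volume of $\{h\leq E\}$ in this slice.

\begin{lemma}\label{lem:stab}
If $\|V\|_\infty\leq\delta$, then
\[
\int_0^{2\pi}|k(\theta,E)-k^0(\theta,E)|\,\frac{d\theta}{2\pi}\leq N_d(E+\delta)-N_d(E-\delta).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:diff}, $\tau(\Phi(A))$ increases with $A$ if $\Phi$ is increasing. Letting $\Phi$ tend to $\chi_{(E,\infty)}$, we find that $k(\theta,E)$ lies between $k^0(\theta,E-\delta)$ and $k^0(\theta,E+\delta)$. So does $k^0(\theta,E)$. Now integrate in $\theta$.
\end{proof}

\section{From the density of states to spectral measures}

Let $\mu_\omega$ be the spectral measure of $H_\omega$ and $\delta_0$, and let $\mu'_\omega$ be the density of its absolutely continuous part. In this section we bound $\mu'_\omega$ from below.

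\begin{theorem}\label{thm:criterion}
Let $\gamma\neq0$ be a period. There is $C=C(\gamma,\|V\|_\infty)$ such that
\begin{equation}\label{eq:crit}
\kappa_\gamma(E)^2\leq C\,\EE\min\big(1,\mu'_\omega(E)\big)
\end{equation}
for almost every $E$. In particular, $\ol{\cA}\subseteq\Sigma_{\ac}$.
\end{theorem}

We may assume $p:=\gamma_1\geq1$. Put $\cK=\ell^2(\Z^{d-1})$ and $u_n=u(n,\cdot)$. The equation $H_\omega u=zu$ reads
\[
u_{n+1}+u_{n-1}+B_nu_n=zu_n
\]
with bounded real operators $B_n$ on $\cK$. A solution with values in $\cK$ is determined by its \emph{data} $(u_1,u_0)\in\cK^2$. Let $M(z)$ map the data of $u$ to the data of the solution $u(\cdot+\gamma)$. This operator is a product of $p$ transfer matrices and a translation of $\Z^{d-1}$. It is thus a polynomial in $z$ with bounded real coefficients. All operators below are covariant under $\Z^{d-1}$. On $\cK^2$, $\tau$ denotes the sum of the traces of the two diagonal blocks.

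Let $\im z>0$, and let $\cD\subseteq\cK^2$ consist of the data of the solutions with $\sum_{n\geq0}\|u_n\|^2<\infty$. For $g\in\cK$ there is exactly one such solution with $u_0=g$. On $\{x_1\geq1\}$ it equals $-(H^+_\omega-z)^{-1}(\delta_1\otimes g)$, where $H^+_\omega$ is the restriction of $H_\omega$ to this half-space. So $\cD$ is the range of a bounded operator $Jg=(Rg,g)$, and the orthogonal projection onto $\cD$ is $Q=J(J^*J)^{-1}J^*$.

Since $M\cD\subseteq\cD$, we have $MJ=JZ$ with $Zg=(u(\cdot+\gamma))_0$. Therefore
\begin{equation}\label{eq:Lambda}
\Lambda(z):=\tau(MQ)=\tau(Z)=\EE\,u(\gamma),
\end{equation}
where in the last expression $u_0=\delta_0$.

\begin{lemma}\label{lem:ballot}
We have $\displaystyle\Lambda(z)=p\int\frac{\kappa_\gamma(t)}{t-z}\,dt$.
\end{lemma}

\begin{proof}
By analyticity we may assume $|z|>2d+\|V\|_\infty$, so that the following series converge absolutely. For a nearest neighbor path $\mathbf x=(x_0,\dots,x_\ell)$ from $0$ to $\gamma$ put
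\[
W(\mathbf x)=\EE\prod_{i=1}^\ell\frac1{z-V_\omega(x_i)}.
\]
By the Neumann series, $\Lambda$ is the sum of $W$ over those paths that stay in the half-space after leaving $0$.

Rotating the steps of a path cyclically does not change $W$, because $\PP$ is invariant and $\gamma$ is a period. The cycle lemma of Dvoretzky--Motzkin \cite{DM} states that if $\ell$ integers, each at most $1$, have sum $p>0$, then exactly $p$ of their $\ell$ rotations have only positive partial sums. Applying it to the first coordinates of the steps gives
\[
\Lambda=p\sum_{\mathbf x}\frac{W(\mathbf x)}{\ell(\mathbf x)},
\]
where the sum is now over all paths from $0$ to $\gamma$.

Differentiation in $z$ squares one of the $\ell$ factors, and a rotation moves this factor to the end. As $V_\omega(x_\ell)=V_\omega(x_0)$, we obtain
\[
\Lambda'(z)=-p\sum_{\mathbf x}\EE\prod_{i=0}^\ell\frac1{z-V_\omega(x_i)}
=p\,\EE\spr{\delta_\gamma}{(H_\omega-z)^{-1}\delta_0}=p\int\frac{\kappa_\gamma(t)\,dt}{(t-z)^2}.
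\]
Both sides of the claimed identity vanish at infinity, so they agree.
\end{proof}

The next lemma says that $\cD$ is nearly real if the Green's function is nearly real. A bar denotes entrywise complex conjugation, and $G_\omega(z)=\spr{\delta_0}{(H_\omega-z)^{-1}\delta_0}$.

\begin{lemma}\label{lem:real}
We have $\tau\big((Q-\ol Q)^2\big)\leq8\,\EE\min\big(1,\im G_\omega(z)\big)$.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the compression of $(H_\omega-z)^{-1}$ to the hyperplanes $n=1,0$. Its matrix is symmetric, so $Y=(\mathcal G-\ol{\mathcal G})/2i$ is nonnegative. Put $\mathcal J(a,b)=(-b,a)$.

Let $u$ be the solution with data $(a,b)$. Then $(H_\omega-z)(\chi_{n\geq1}u)$ is supported on the two hyperplanes, where it equals $\mathcal J(a,b)$. Let $v\in\ell^2(\Z^d)$ be the image of this vector under $(H_\omega-z)^{-1}$. The function $v+\chi_{n\leq0}u$ is a solution that is square summable at $+\infty$, and it equals $u$ if $(a,b)\in\cD$. Its data are
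\[
\Pi(a,b)=\mathcal G\mathcal J(a,b)+(0,b).
\]
Thus $(1-Q)\Pi=0$ and $\Pi Q=Q$. Conjugating the first identity, we get
\[
X:=(1-\ol Q)Q=(1-\ol Q)(\Pi-\ol\Pi)Q=i(1-\ol Q)A,\qquad A=2Y\mathcal JQ.
\]
In particular $X^*X\leq1$, $X^*X\leq A^*A$ and $AA^*\leq4Y^2$. The function $g(s)=s/(1+s)$ is operator monotone, and $g(4s^2)\leq\min(1,s)$ for $s\geq0$. Hence
\[
\tfrac12\tau(X^*X)\leq\tau(g(X^*X))\leq\tau(g(A^*A))=\tau(g(AA^*))\leq\tau(\min(1,Y)).
\]
By Jensen's inequality the last term is at most $2\,\EE\min(1,\im G_\omega(z))$. Finally, $\tau(Q)=\tau(\ol Q)$ implies $\tau((Q-\ol Q)^2)=2\tau(X^*X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
We only need to consider $|E|\leq2d+\|V\|_\infty$. Let $z=E+i\eta$ with $0<\eta<1$. By \eqref{eq:Lambda}, $\ol{\Lambda(z)}=\tau(M(\bar z)\ol Q)$. The Cauchy--Schwarz inequality for $\tau$ and Lemma~\ref{lem:real} give
\[
|\im\Lambda(z)|\leq C\big(\EE\min(1,\im G_\omega(z))\big)^{1/2}+C\eta.
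\]
Let $\eta\to0$. By Lemma~\ref{lem:ballot} the left side tends to $\pi p|\kappa_\gamma(E)|$. For almost every $E$ we have $\im G_\omega(z)\to\pi\mu'_\omega(E)$ almost surely, so dominated convergence yields \eqref{eq:crit}. On the complement of $\Sigma_{\ac}$ it follows that the continuous function $\kappa_\gamma$ vanishes. This proves the last claim.
\end{proof}

\section{Non-constancy for odd periods}

This section concerns the free Laplacian only. We prove the following.

\begin{theorem}\label{thm:free}
Let $d\geq2$, let $\gamma$ be odd, and let $|E|<2d$. Then $k^0(\cdot,E)$ is not almost everywhere constant.
\end{theorem}

For $d=2$ this follows from convexity. For $d\geq3$ the Fermi surface can touch one slice at many points, and the resulting singularities of $k^0$ might cancel. We therefore continue $k^0$ to complex $\theta$ and study it as $|e^{i\theta}|\to\infty$.

\subsection{Dimension two}

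The shift by $(\pi,\pi)$ gives $k^0(\theta+\pi,-E)=1-k^0(\theta,E)$, so we may assume $E\geq0$.

\begin{proof}[Proof of Theorem~\ref{thm:free} for $d=2$]
The set $\{h>0\}$ is the square $|\xi_1|+|\xi_2|<\pi$. Integration in the variables $\xi_1\pm\xi_2$ gives, for odd $\gamma$,
\begin{equation}\label{eq:zero}
|\kappa^0_\gamma(0)|=\frac{2}{\pi^2|\gamma_1^2-\gamma_2^2|}\neq0.
\end{equation}
For $0<E<4$, the set $\{h>E\}$ is given by $|\xi_1|<b$ and $|\xi_2|<y(\xi_1)$, where $\cos b=E/2-1$ and $y(x)=\arccos(E/2-\cos x)$. Since $\cos x\cos y\leq(E/4)^2\leq E/4$, we have
\begin{equation}\label{eq:curv}
-y''=\frac{E(1-\cos x\cos y)}{2\sin^3y}\geq\frac{\sin^2b}{2\sin^3y}.
\end{equation}
So this set is strictly convex. The length $L(s)$ of its chord $\{\gamma\cdot\xi=s\}$ is strictly concave on an interval $(-s_0,s_0)$ and zero elsewhere. Now $1-k^0(\theta,E)$ is a positive multiple of $\sum_jL(\theta+2\pi j)$. This sum is strictly concave on every subinterval of $(-s_0,s_0)$ that avoids $\pm s_0+2\pi\Z$.
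\end{proof}

The argument can be made quantitative. In the next proposition and its proof, $c,C>0$ are absolute constants.

\begin{proposition}\label{prop:quant}
Let $\gamma=(p,0)$ with $p\geq1$ odd, and let $|E|\leq4-1/(2p^2)$. Then the distance in $L^1(0,2\pi)$ from $k^0(\cdot,E)$ to the constants is at least $cp^{-2}$.
\end{proposition}

\begin{proof}
Extend $y$ by zero outside $[-b,b]$. Then
\begin{equation}\label{eq:sum}
1-k^0(\theta,E)=\frac1{\pi p}\sum_{j\in\Z}y\Big(\frac{\theta+2\pi j}p\Big).
\end{equation}
The even function $\pi-|x|-y(x)$ is nonnegative and convex on $[0,b]$, with value $\pi-b$ at both ends. Its variation on $[-\pi,\pi]$ is thus at most $6(\pi-b)\leq C\sqrt E$. Hence $|\kappa^0_\gamma(E)-\kappa^0_\gamma(0)|\leq C\sqrt E/p$. By \eqref{eq:zero}, the claim follows for $E\leq c_0p^{-2}$ if $c_0$ is small.

For the remaining energies, $\sin b\geq c/p$. Put $\ell=\min(1,pb)\geq c$. For $b-\ell/p<x<b$ we have $\sin^2y\leq2(\cos x-\cos b)\leq C(\sin b)/p$, and so $-y''\geq cp$ by \eqref{eq:curv}. The interval $(pb-\ell,pb)$ has a subinterval of length $\ell/2$ that avoids $\pm pb+2\pi\Z$. There all terms of \eqref{eq:sum} are concave, and the term $j=0$ gives $\partial_\theta^2k^0\geq cp^{-2}$. The claim follows.
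\end{proof}

\subsection{Continuation to complex quasimomenta}

For the rest of this section $d\geq3$. By symmetry we may assume $\gamma_1\geq\dots\geq\gamma_d\geq0$. Put
\[
m=\gamma_1+\dots+\gamma_d,\qquad\beta_i=\gamma_i/m.
\]
If $m=1$, then $k^0(\theta,E)=N_{d-1}(E-2\cos\theta)$, which is not constant. So let $m\geq3$ be odd, and \emph{suppose that $k^0(\cdot,E)$ is almost everywhere constant}.

We introduce parameters $(t,a,b)\in\C\times\C^d\times\C^d$ near the point $o=(E,\mathbf1,\mathbf1)$. For $z\in(\C^*)^d$ and $w\in\C^*$ we now write
\[
h(z)=\sum_{i=1}^d\Big(b_iz_i+\frac{a_i}{z_i}\Big),\qquad Y=\{z:\ z^\gamma=w,\ h(z)=t\}.
\]
At $o$, the varieties $Y=Y_w$ are the fibers of the map $w=z^\gamma$ on the Fermi variety $F=\{h=E\}$. There is a cofinite set $U\subseteq\C^*$ over which this map is a smooth, locally trivial fibration. By resolution of singularities we may also assume that over $U$ it has a smooth projective compactification, with fibers $\ol Y_w\supseteq Y_w$.

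The real Fermi surface has dimension $d-1\geq2$, whereas the points at which $(\sin\xi_i)_i$ is parallel to $\gamma$ form a curve. So $\gamma\cdot\xi$ takes infinitely many values on this surface. We can therefore fix $w_0=e^{i\theta_0}\in U$ such that, at $o$, the chain
\[
\mathcal C=\{z:\ |z_1|=\dots=|z_d|=1,\ z^\gamma=w_0,\ h(z)\leq E\}
\]
has a nonempty boundary $\cZ\subseteq Y_{w_0}$. For nearby $(w,t,a,b)$, move $\mathcal C$ into $\{z^\gamma=w\}$ so that its boundary $\cZ$ stays in $Y$. With $\varpi=(d\log z_1\wedge\dots\wedge d\log z_d)/d\log w$ and $x\in\Z^d$, put
\[
K_x=\int_{\mathcal C}z^x\varpi,\qquad s_x=\frac{z^x\varpi}{dh},\qquad I_x=\int_{\cZ}s_x.
\]
The functions $K_x$ are holomorphic, and the Gelfand--Leray formula \cite[Chapter~10]{AGV} gives
\begin{equation}\label{eq:GL}
\partial_tK_x=I_x,\qquad\partial_{b_i}K_x=-I_{x+e_i},\qquad\partial_{a_i}K_x=-I_{x-e_i},
\end{equation}
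where $e_i$ is the standard basis. The function $K=K_0$ satisfies a hypergeometric system of the type studied in \cite{GKZ}:
\begin{gather}
t\partial_tK+\sum_i(a_i\partial_{a_i}+b_i\partial_{b_i})K=0,\label{eq:G1}\\
(b_i\partial_{b_i}-a_i\partial_{a_i})K=\gamma_i\,w\partial_wK,\label{eq:G2}\\
\partial_{a_i}\partial_{b_i}K=\partial_t^2K,\label{eq:G3}\\
\partial_b^\gamma K=-w\,\partial_t^mK,\qquad\partial_a^\gamma K=-w^{-1}\partial_t^mK.\label{eq:G4}
\end{gather}
Indeed, \eqref{eq:G1} comes from rescaling $h-t$, and \eqref{eq:G2} from rescaling $z_i$. The other equations follow from \eqref{eq:GL} and $K_{\pm\gamma}=w^{\pm1}K$. Moreover, $K$ is \emph{symmetric}, by which we mean invariant under permutations of the pairs $(a_i,b_i)$ with $\gamma_i=0$.

Up to a nonzero factor, $K(e^{i\theta},o)$ is $k^0(\theta,E)$ and $I_0(w_0,o)$ is the integral of a positive density. Hence
\begin{equation}\label{eq:const}
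K(w,o)\text{ is constant},\qquad I_0(w_0,o)\neq0.
\end{equation}
By \eqref{eq:GL} and \eqref{eq:G2}, $dK$ is expressed through $I_0$ and $I_{\pm e_i}$. Transporting $\cZ$ thus continues the germ $K$ along every path in $U\times\{o\}$. We call the resulting germs \emph{branches}. Each branch is symmetric, solves \eqref{eq:G1}--\eqref{eq:G4}, and is constant in $w$ at $o$.

\begin{lemma}\label{lem:exp}
There are $R>0$ and a polydisc $\mathbb B$ around $o$ such that every branch at a point with $|w|>R$ has a convergent expansion
\begin{equation}\label{eq:exp}
K=\sum_{\nu,j}w^{-\nu}(\log w)^jP_{\nu,j}(t,a,b)
\end{equation}
on $\{|w|>R\}\times\mathbb B$. Here $j$ is bounded, the exponents $\nu$ lie in finitely many classes modulo $\Z$, and their real parts are bounded below.
\end{lemma}

\begin{proof}
Put $\rho(z)=\max_i\max(|z_i|,|z_i|^{-1})$. The gradient of $h$ in the coordinates $\log z$ is $v=(b_iz_i-a_i/z_i)_i$. We claim that
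\begin{equation}\label{eq:trans}
\operatorname{dist}(v,\C\gamma)\geq c\,\rho(z)\quad\text{if $h(z)=t$ and $\rho(z)$ is large},
\end{equation}
uniformly on a small polydisc $\mathbb B$. Otherwise $v/\rho\to\lambda\gamma$ with $\lambda\neq0$ along a sequence with $\rho\to\infty$. Since $(b_iz_i+a_i/z_i)^2=v_i^2+4a_ib_i$, along a subsequence $t/\rho$ tends to $\lambda\sum_i\eps_i\gamma_i$ for some signs $\eps_i$. This sum is odd, while $t/\rho\to0$. So \eqref{eq:trans} holds.

As $|w|\leq\rho(z)^m$, \eqref{eq:trans} applies on all of $Y$ when $|w|$ is large. Lift a constant vector field in the variables $(\log w,t,a,b)$ to the family $Y$, choosing the lift of least norm in the coordinates $\log z$. The derivatives of $h$ are $O(\rho)$, so by \eqref{eq:trans} this lift and its first derivatives are bounded. The family is therefore locally trivial over $\{|w|>R\}\times\mathbb B$. Furthermore, the volume of a transported cycle is $O(|w|^C)$ as long as $\arg w$ stays bounded.

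The forms $s_0$ and $s_{\pm e_i}$ are bounded by \eqref{eq:trans}. Hence $K$ continues to the universal cover of $\{|w|>R\}\times\mathbb B$ and grows polynomially in sectors. Its continuations around $w=\infty$ span a finite dimensional space, because they are determined up to constants by homology classes of $Y$. The Jordan decomposition of the monodromy and Laurent expansion give \eqref{eq:exp}.
\end{proof}

\subsection{The exponent $1/m$ occurs}

In this subsection the parameters equal $o$. Let $n=d-2$, and let $\cH$ be the polarized variation of Hodge structure on $U$ with fibers $H^n(\ol Y_w,\C)$. On the subbundle $\cH^{n,0}$ of holomorphic $n$-forms, the Hodge norm $\|\cdot\|$ is the $L^2$ norm. We use the following theorems of Deligne \cite[Section~4]{De} and Schmid \cite[(6.1), (6.6), (7.22), (7.25)]{S}.
\begin{enumerate}
\item[(H1)] Every flat subbundle of $\cH$ has a flat complement.
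\item[(H2)] The Hodge components of a flat endomorphism of $\cH$ are flat.
\item[(H3)] The eigenvalues of the monodromy at $w=\infty$ are roots of unity. In a sector at $\infty$, the Hodge norm and any flat norm agree up to powers of $\log|w|$.
\end{enumerate}
For rational $\alpha$, let $\cL_\alpha$ be the space of holomorphic sections $s$ of $\cH^{n,0}$ with
\[
\int_U|w|^{2\alpha}\|s\|^2\,|d\log w|^2<\infty.
\]
The next lemma is a weighted version of Khovanskii's description \cite{Kh} of holomorphic forms by interior lattice points.

\begin{lemma}\label{lem:L2}
We have $s_x\in\cL_\alpha$ if and only if $|x+\alpha\gamma|_1<1$, and these sections span $\cL_\alpha$.
\end{lemma}

\begin{proof}
The only possible singular points of $F$ have all $z_i=\pm1$, and they are ordinary double points. Since $\dim F\geq2$, $F$ is normal and the form $\eta=s_0\wedge d\log w$ is locally square integrable. Square integrable holomorphic forms of top degree extend across proper analytic subsets of a manifold. By Fubini's theorem, the map $s\mapsto s\wedge d\log w$ therefore identifies $\cL_\alpha$ with the space of forms $g\eta$, where $g$ is holomorphic on $F$ and $\int_F|w|^{2\alpha}|g\eta|^2<\infty$.

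The Newton polytope of $h-E$ is $\{|x|_1\leq1\}$. The vertices of each proper face are linearly independent, so $h-E$ is nondegenerate at infinity. Let $X$ be a smooth projective toric variety whose fan refines the normal fan of the polytope. Denote its boundary divisors by $D_v$, where $v$ runs over the primitive generators of the rays. The closure $\ol F$ is smooth near the boundary and transversal to it, and $\ol F\sim\sum_v|v|_\infty D_v$. Along $D_v\cap\ol F$, the form $\eta$ has order $|v|_\infty-1$ and $z^x$ has order $x\cdot v$. The integrability condition thus says that
\[
\operatorname{ord}g+|v|_\infty+\alpha\gamma\cdot v>0\quad\text{along each }D_v\cap\ol F.
\]
The divisors with $v\in\{\pm1\}^d$ correspond to facets and do meet $\ol F$. This proves the first claim.

In general, the condition says that $g$ is a section of $\cO(B)|_{\ol F}$, where
\[
B=\sum_v\big(|v|_\infty+\lceil\alpha\gamma\cdot v\rceil-1\big)D_v.
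\]
By Serre duality, $H^1(X,\cO(B-\ol F))$ is dual to $H^{d-1}(X,\cO(\lfloor-\alpha\operatorname{div}z^\gamma\rfloor))$. This group is zero, since $H^j(X,\cO(\lfloor D\rfloor))=0$ for $j>0$ and every nef torus invariant $\mathbb Q$-divisor $D$ \cite[Section~9.3]{CLS}. So $g$ extends to a section of $\cO(B)$ on $X$. These sections are spanned by the $z^x$ with $|x+\alpha\gamma|_1<1$.
\end{proof}

\begin{lemma}\label{lem:hodge}
\emph{(a)} For some branch and some $j$ we have $P_{1/m,j}\neq0$ in \eqref{eq:exp}.

\emph{(b)} If $\beta_1>1/2$, then every branch satisfies $\partial_{a_1}K(w,o)=0$.
\end{lemma}

\begin{proof}
The classes in $\cH$ that vanish on all transports of $\cZ$ form a flat subbundle. By (H1) it is the kernel of a flat projection $\phi$. Let $\phi_r$ be the component of $\phi$ of Hodge type $(r,-r)$, which is flat by (H2). Its adjoint $\phi_r^*$ in the Hodge metric agrees up to sign with its adjoint in the flat Hermitian polarization, so it is flat too.

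Put $\psi=\sum_r\phi_r^*\phi_r$. This endomorphism is flat and nonnegative, and it preserves $\cH^{n,0}$. Since different Hodge types are orthogonal,
\begin{equation}\label{eq:psi}
\spr{\psi s}{s}=\|\phi s\|^2\qquad\text{for }s\in\cH^{n,0}.
\end{equation}
The eigenvalues of $\psi$ are constant, so $\psi$ is bounded. It therefore maps each $\cL_\alpha$ to itself.

(a) By Lemma~\ref{lem:L2}, $\cL_0=\C s_0$. Hence $\psi s_0=cs_0$ and $\|\phi s_0\|^2=c\|s_0\|^2$. Here $c>0$ by \eqref{eq:const}. By (H3), the exponents in the expansions of the branches of $I_0(w,o)$ are rational. Let $\nu_0$ be the smallest one that occurs. The periods over finitely many transports of $\cZ$ are flat coordinates on the range of $\phi$. By (H3) again, $\|s_0\|$ therefore equals $|w|^{-\nu_0}$ up to powers of $\log|w|$.

Lemma~\ref{lem:L2} shows that for rational $\alpha\geq0$ the integral $\int_{|w|>R}|w|^{2\alpha}\|s_0\|^2|d\log w|^2$ is finite exactly when $\alpha<1/m$. Thus $\nu_0=1/m$. Since $I_0=\partial_tK$, this proves (a).

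(b) If $|x\pm\gamma/m|_1<1$, then $\sum_ix_i=\mp1$. Distinct lattice points with the same coordinate sum have $\ell^1$ distance at least $2$, so there is at most one such $x$ for each sign. If $\beta_1>1/2$, then $x=\mp e_1$ is one. Hence $\psi s_{\pm e_1}=c_\pm s_{\pm e_1}$ with constants $c_\pm$.

By \eqref{eq:GL}, \eqref{eq:G2} and \eqref{eq:const}, every branch has $I_{e_1}=I_{-e_1}$. So $\phi$ annihilates $s_{e_1}-s_{-e_1}$, and by \eqref{eq:psi} so does $\psi$. This gives $c_+z_1=c_-/z_1$ on $F$, and thus $c_\pm=0$. Now \eqref{eq:psi} yields $\phi s_{-e_1}=0$. By \eqref{eq:GL} this is the claim.
\end{proof}

\subsection{Analysis at infinity}

Take a branch as in Lemma~\ref{lem:hodge}(a). In \eqref{eq:exp}, keep only the exponents $\nu\in1/m+\Z$, and take the coefficient of the highest power of $\log w$ that occurs with them. We obtain a nonzero symmetric solution
\[
\sum_{l\equiv1\ (\mathrm{mod}\ m)}w^{-l/m}P_l(t,a,b)
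\]
of \eqref{eq:G1}--\eqref{eq:G4}, in which $l$ is bounded below. Since $m\geq3$, no $l$ is zero. By \eqref{eq:const} and Lemma~\ref{lem:hodge}(b),
\begin{equation}\label{eq:vanish}
P_l(o)=0,\qquad\text{and}\quad\partial_{a_1}P_l(o)=0\ \text{ if }\beta_1>1/2.
\end{equation}
Write $(s)_r=s(s+1)\cdots(s+r-1)$.

\begin{lemma}\label{lem:series}
For every positive $l\equiv1\pmod m$ there is $C_l\neq0$ such that
\begin{equation}\label{eq:Pl}
P_l=C_l\sum_{r\in\Z_{\geq0}^d,\ 2|r|\leq l}\frac{t^{l-2|r|}}{(l-2|r|)!}\prod_{i=1}^d\frac{a_i^{r_i}\,b_i^{r_i-l\beta_i}}{r_i!\,(1-l\beta_i)_{r_i}}.
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{eq:G4} reads
\begin{equation}\label{eq:rec}
\partial_b^\gamma P_l=-\partial_t^mP_{l+m},\qquad\partial_a^\gamma P_l=-\partial_t^mP_{l-m}.
\end{equation}
Since $P_l=0$ for very negative $l$, the first relation shows inductively that each $P_l$ is a polynomial in $t$.

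Let $l\equiv1\pmod m$, and let $w^{-l/m}P$ be any nonzero symmetric solution of \eqref{eq:G1}--\eqref{eq:G3} with $P$ polynomial in $t$. Let $u(a,b)t^D$ be the leading term of $P$. Then
\[
\partial_{a_i}\partial_{b_i}u=0,\qquad(b_i\partial_{b_i}-a_i\partial_{a_i})u=-l\beta_iu.
\]
So $u$ is a sum of products that contain, for each $i$ with $\gamma_i>0$, either the factor $b_i^{-l\beta_i}$ or the factor $a_i^{l\beta_i}$. Put $\eps_i=1$ in the first case and $\eps_i=-1$ in the second. The coefficient of each product is a symmetric polynomial in the variables $\log(a_ib_i)$ with $\gamma_i=0$, of degree at most one in each.

By \eqref{eq:G1}, each product that occurs satisfies $mD=l\sum_i\eps_i\gamma_i$, and its coefficient is annihilated by the sum of the partial derivatives. The coefficient is a combination of elementary symmetric polynomials, so it is constant. As $l$ is prime to $m$, the odd number $\sum_i\eps_i\gamma_i$ equals $\pm m$. We conclude that $D=|l|$. Moreover, $u$ is a multiple of $\prod_ib_i^{-l\beta_i}$ if $l>0$, and of $\prod_ia_i^{l\beta_i}$ if $l<0$.

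For the least $l$ with $P_l\neq0$, \eqref{eq:rec} gives $\partial_t^mP_l=\partial_a^\gamma P_l=0$. By the description of the leading term, this forces $0<l<m$, that is, $l=1$. If $l>0$ and $P_l\neq0$, then $\partial_b^\gamma P_l\neq0$, and so $P_{l+m}\neq0$. Thus $P_l\neq0$ for all positive $l\equiv1\pmod m$.

The denominators in \eqref{eq:Pl} are nonzero, because $l\beta_i$ is an integer only if it is $0$ or $l$. Termwise differentiation shows that $w^{-l/m}$ times the sum in \eqref{eq:Pl} solves \eqref{eq:G1}--\eqref{eq:G3}. Choose $C_l$ so that the leading terms of the two sides agree. Their difference then has degree less than $l$ in $t$, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free} for $d\geq3$]
We have $P_1(o)=C_1E$, so \eqref{eq:vanish} forces $E=0$. Since $m$ is odd, Dirichlet's theorem provides arbitrarily large primes $q$ with $2q\equiv1\pmod m$. For $l=2q$ we have
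\[
p_q(a):=\frac{P_l(0,a,\mathbf1)}{C_l}=\sum_{|r|=q}\prod_{i=1}^d\frac{a_i^{r_i}}{r_i!\,(1-2q\beta_i)_{r_i}}.
\]
Note that no $\beta_i$ equals $1/2$. Let $q$ be large. If all $r_i<q$, then the coefficient of $a^r$ is a $q$-adic unit. The coefficient of $a_i^q$ is
\[
\frac1{q^2(1-2\beta_i)}\cdot\frac1{(q-1)!\,(1-2q\beta_i)_{q-1}},
\]
and the second factor is $1$ modulo $q$ by Wilson's theorem. Hence
\[
q^2p_q(\mathbf1)\equiv\sum_{i=1}^d\frac1{1-2\beta_i},\qquad q\,\partial_{a_1}p_q(\mathbf1)\equiv\frac1{1-2\beta_1}\pmod q.
\]
If $\beta_1<1/2$, the sum is a positive rational number independent of $q$, so $P_l(o)\neq0$ for large $q$. If $\beta_1>1/2$, the second congruence gives $\partial_{a_1}P_l(o)\neq0$. Both cases contradict \eqref{eq:vanish}.
\end{proof}

\section{The spectrum for small potentials}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $d\geq2$, and let $\Gamma$ be a subgroup of $\Z^d$ of any rank. The following are equivalent.
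\begin{enumerate}
\item[(a)] $\Gamma$ contains an odd vector $\gamma$.
\item[(b)] There is $\delta>0$ such that every $\Gamma$-periodic ergodic potential with $\|V\|_\infty\leq\delta$ satisfies
\[
\Sigma_{\ac}=\Sigma=[\min\Sigma,\max\Sigma].
\]
\end{enumerate}
The number $\delta$ can be chosen to depend only on $\gamma$. If $d=2$ and $\gamma=(p,0)$ with $p\geq1$, one can take $\delta=c/(p^2\log2p)$ with an absolute constant $c>0$.
\end{theorem}

\begin{proof}
Assume (a). By Theorem~\ref{thm:criterion} and \eqref{eq:fourier}, it suffices to show that $k(\cdot,E)$ is not almost everywhere constant for $\min\Sigma<E<\max\Sigma$.

We begin with the edges. The symbol $2\sum_i\cos\xi_i$ equals $\pm2d$ only at points with $\gamma\cdot\xi\in\pi\Z$. So there is $\eta>0$ such that the free fibers with $\theta\in[\pi/3,2\pi/3]$ have norm at most $2d-2\eta$. Let $\delta\leq\eta$. If $E>2d-\eta$, then $k(\theta,E)=1$ for these $\theta$, whereas the mean of $k(\cdot,E)$ is $N(E)<1$. If $E<-2d+\eta$, then $k(\theta,E)=0$ for these $\theta$, whereas $N(E)>0$.

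On $[-2d+\eta,2d-\eta]$, the function $\sup_{j\geq1}|\kappa^0_{j\gamma}|$ is lower semicontinuous, and it is positive by Theorem~\ref{thm:free}. It thus has a positive lower bound. As $N_d$ is uniformly continuous, Lemma~\ref{lem:stab} shows that for small $\delta$ and each such $E$, some $\kappa_{j\gamma}(E)$ with $j\geq1$ is nonzero. This proves (b).

For $\gamma=(p,0)$ we can take $\eta=1/(2p^2)$. The density of $N_2$ is bounded except for a logarithmic singularity at $0$. If $k(\cdot,E)$ were constant for some $|E|\leq4-\eta$, then Proposition~\ref{prop:quant} and Lemma~\ref{lem:stab} would give $p^{-2}\leq C\delta\log(1/\delta)$. This fails for the stated $\delta$ if $c$ is small.

If (a) fails, we use Kr\"uger's example \cite[Theorem~6.3]{K1}. The potentials $V=\pm\delta(-1)^{x_1+\dots+x_d}$ form a $\Gamma$-periodic ergodic family, and $(\Delta+V)^2=\Delta^2+\delta^2$. So the spectrum omits $(-\delta,\delta)$. For small $\delta$ it has points on both sides of this interval, and (b) fails.
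\end{proof}

If $\Gamma$ has full rank, the spectrum is purely absolutely continuous \cite[Theorem~2.6]{K1}. We have not been able to decide this for lower rank.

\begin{question}\label{q:pure}
Is the spectrum in Theorem~\ref{thm:main}(b) almost surely purely absolutely continuous?
\end{question}

\begin{question}\label{q:erg}
Does $\sigma_{\ac}(\Delta+V)=\sigma(\Delta+V)$ hold for every small potential with an odd period, without ergodicity?
\end{question}

One period by itself does not exclude eigenvalues. Here is an example on $\Z^2$ that is not ergodic and has the period $(1,-1)$. Put $j=x_1+x_2$ and $V(x)=\delta(-1)^j\operatorname{sgn}j$ with $\delta>0$. For $0<\alpha<\pi/3$, define $r\in(0,1)$ by $r^{-1}-r=\delta/(2\cos\alpha)$. Substitution shows that
\[
u_\alpha(x)=e^{i\alpha(x_1-x_2)}(-1)^{\lfloor j/2\rfloor}r^{|j|}
\]
solves $(\Delta+V)u_\alpha=0$. By Plancherel's identity, $\int_0^{\pi/3}u_\alpha\,d\alpha$ is a nonzero element of $\ell^2(\Z^2)$.

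\section{Potentials of arbitrary size}

Theorem~\ref{thm:criterion} requires neither smallness nor oddness. We close with two consequences of this.

\begin{theorem}\label{thm:large}
Let a bounded ergodic potential have a period $\gamma\neq0$, and put $m=|\gamma|_1$. Then the open set $\cA\subseteq\Sigma_{\ac}$ has measure
\[
|\cA|\geq\frac1m\Big(d+\frac{\|V\|_\infty}2\Big)^{1-m}.
\]
\end{theorem}

\begin{proof}
Put $L=2d+\|V\|_\infty$. Choose a polynomial $P$ such that $P'/m$ is the monic Chebyshev polynomial of degree $m-1$ for $[-L,L]$. Then $|P'|\leq2m(L/2)^{m-1}$ on this interval. Since $P$ is monic of degree $m$, $\spr{\delta_\gamma}{P(H_\omega)\delta_0}$ is the number of shortest paths from $0$ to $\gamma$. Off-diagonal entries of an orthogonal projection have modulus at most $1/2$. Hence
\[
1\leq\int P\,d\kappa_\gamma=-\int_{\cA}P'(E)\kappa_\gamma(E)\,dE\leq m(L/2)^{m-1}|\cA|.\qedhere
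\]
\end{proof}

\begin{theorem}\label{thm:generic}
Let $\Omega$ be a compact metric space, let $T$ act by homeomorphisms, and let $\PP$ be an ergodic Borel measure. Assume that $T^\gamma$ is the identity for some $\gamma\neq0$. Then $\Sigma=\Sigma_{\ac}=\ol{\cA}$ for a residual set of $f\in C(\Omega,\R)$.
\end{theorem}

\begin{proof}
By ergodicity, almost all $\omega$ have the same stabilizer $\Gamma\ni\gamma$. For an open interval $I$, let $\mathcal U_I$ be the set of $f$ such that $\kappa_x\not\equiv0$ on $I$ for some $x\in\Gamma\setminus\{0\}$. If $\varphi\in C_c(I)$ has primitive $\Phi$, then
\begin{equation}\label{eq:test}
\int\varphi\,\kappa_x\,dE=-\tau(S_x\Phi(H)).
\end{equation}
This is continuous in $f$, so $\mathcal U_I$ is open. We will show that $\Sigma\cap I=\emptyset$ whenever $f\notin\ol{\mathcal U_I}$. Outside the meager union of the boundaries $\partial\mathcal U_I$, taken over intervals with rational endpoints, we then have $\Sigma\subseteq\ol{\cA}$. Together with Theorem~\ref{thm:criterion}, this proves the theorem.

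So assume that \eqref{eq:test} vanishes for all $x\in\Gamma\setminus\{0\}$, all $\varphi\in C_c(I)$, and all sampling functions near $f$. Differentiating in a direction $g\in C(\Omega,\R)$ by means of \eqref{eq:diff} gives $\EE[g(\omega)\spr{\delta_x}{\varphi(H_\omega)\delta_0}]=0$. Hence $\spr{\delta_x}{\varphi(H_\omega)\delta_0}=0$ on $\operatorname{supp}\PP$, for all sampling functions near $f$.

Fix $\omega\in\operatorname{supp}\PP$ with stabilizer $\Gamma$. Apply the last identity to $f+sg_n$, where $0\leq g_n\leq g_n(\omega)=1$ and the supports of $g_n$ shrink to $\omega$. Strong convergence yields, for all small $s$,
\begin{equation}\label{eq:local}
\spr{\delta_x}{\varphi(H_\omega+s\chi_\Gamma)\delta_0}=0,\qquad x\in\Gamma\setminus\{0\},\quad\varphi\in C_c(I).
\end{equation}

Decompose $H_\omega+s\chi_\Gamma$ over the characters $\theta$ of $\Gamma$. In each fiber, $\chi_\Gamma$ is the rank one projection onto the vector at the site $0$. Let $\mu_{\theta,s}$ be the spectral measure of this vector. It is weakly continuous in $\theta$, and by \eqref{eq:local} its restriction to $I$ does not depend on $\theta$. On the other hand, $\spr{\delta_\gamma}{H_\omega^{|\gamma|_1}\delta_0}\neq0$. So two of the measures $\mu_{\theta,0}$ have distinct Borel transforms $G_1$ and $G_2$.

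By the rank one formula, the Borel transforms of the corresponding $\mu_{\theta,s}$ differ by
\[
D_s=\frac{G_1-G_2}{(1+sG_1)(1+sG_2)}.
\]
For small $s$ this function is holomorphic on $(\C\setminus\R)\cup I$. Therefore $(1+sG_1)(1+sG_2)=D_0/D_s$ is meromorphic there. Comparing $s$ with $-s$ shows that $G_1+G_2$ is meromorphic, and hence so are $G_1$ and $G_2$.

Suppose that $G_1$ has a pole $E_0\in I$. For small $s\neq0$, the function $1+sG_1$ has a zero $E_s\neq E_0$, and $E_s\to E_0$ as $s\to0$. Then $D_0(E_s)=0$, which forces $G_1=G_2$. So there is no pole, and $\mu_{\theta,0}(I)=0$ for all $\theta$. Averaging over $\theta$ gives $\mu_\omega(I)=0$ almost surely, that is, $\Sigma\cap I=\emptyset$.
\end{proof}

\end{document}
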